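\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\grandO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Almost linear cost of a sticky particle approximation]{Almost linear cost of a sticky particle approximation of one-dimensional hyperbolic systems of two conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
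For scalar conservation laws, Brenier and Grenier observed that $n$ sticky particles can be advanced to any time by one convex hull computation, hence in $\grandO(n)$ operations. For diagonal systems with monotonic data, Jourdain and Reygner proved that a multitype version of this dynamics has an $\Ls^1$ error of order $1/n$, but its simulation takes $n^2$ operations, since particles of different types cross $n^2$ times. We remove this quadratic cost for systems of two equations. Consider any strictly hyperbolic system of two conservation laws with an analytic flux and genuinely nonlinear or linearly degenerate fields, and any initial datum of small total variation. We give a deterministic algorithm which computes the entropy solution with an $\Ls^1$ error $\eps$ in $\eps^{-1-o(1)}$ arithmetic operations. The exponent is optimal. The result covers isentropic gas dynamics and the shallow water equations, with no restriction on the number of shocks.
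\end{abstract}

\maketitle

\section{Introduction}

Sticky particles provide a very economical way to solve a scalar conservation law with monotonic initial data. With $n$ particles the $\Ls^1$ error is of order $1/n$, and Brenier and Grenier~\cite{bregre} showed that all the positions at a given time can be read from a convex hull, which is computed in $\grandO(n)$ operations. Jourdain and Reygner~\cite{jr1} extended the dynamics to diagonal hyperbolic systems, with one type of particle for each characteristic family, and proved in~\cite{jr2} that the error is still of order $1/n$. The cost, however, is no longer linear. Each particle changes its velocity whenever it crosses a particle of another type, and this happens about $n^2$ times in all. Both implementations discussed in~\cite{jr2} thus need $\eps^{-2}$ operations for an error $\eps$, which is also what one expects from a first-order finite difference scheme.

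The purpose of this article is to show that, for systems of two equations, this gap between scalar equations and systems essentially disappears. We work with the conservative form of the system and with data that need not be monotonic, so that shocks reflect waves into the other family. Our main result, Theorem~\ref{theo:main}, is that the entropy solution can be computed with an error $\eps$ in $\eps^{-1-o(1)}$ operations.

The proof has two parts. In Section~\ref{s:cspd} we define a particle system in which crossings modify nothing but velocities, and in which the reflected waves are emitted at a small number of scheduled times. We prove in Section~\ref{s:rate} that it has an error of order $1/n$ and undergoes only $\grandO(n)$ events other than crossings. The crossings are then dealt with in bulk. We show in Section~\ref{s:cross} that two blocks of particles, whatever their lengths, can be made to cross each other in $n^{o(1)}$ operations, and in Section~\ref{s:cost} that $\grandO(n\log^2 n)$ such block crossings are enough for the whole simulation.

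The rest of this introduction presents the setting, the results and the earlier work.

\subsection{Systems of two conservation laws}

We consider the Cauchy problem
\begin{equation}\label{eq:syst}
  \partial_t u + \partial_x\left(f(u)\right) = 0, \qquad u(0,x)=u_0(x), \qquad t \geq 0, \quad x \in \R,
\end{equation}
where $u$ takes its values near a fixed state $u^* \in \R^2$, under the following assumptions.
\begin{enumerate}[label=(A), ref=A]
  \item\label{ass:A} The flux $f$ is real analytic near $u^*$.
\end{enumerate}
\begin{enumerate}[label=(SH), ref=SH]
  \item\label{ass:SH} The matrix $Df(u^*)$ has two real eigenvalues $\lambda^1(u^*)<\lambda^2(u^*)$.
\end{enumerate}
\begin{enumerate}[label=(L), ref=L]
  \item\label{ass:L} Near $u^*$, each characteristic field is either genuinely nonlinear or linearly degenerate.
\end{enumerate}
They hold, away from vacuum, for the $p$-system with $p(v)=v^{-\gamma}$, for the isentropic Euler equations and for the shallow water equations. After a change of frame, we may assume that $\lambda^1(u^*)<0<\lambda^2(u^*)$.

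\subsubsection{Riemann coordinates} Near $u^*$ there are analytic coordinates $U=(U^1,U^2)$, vanishing at $u^*$, in which the $i$-th eigenvector is the basis vector $\be_i$. They put the system in diagonal form. We orient them so that $\partial_i\lambda^i>0$ if the $i$-th field is genuinely nonlinear. The $i$-th Hugoniot curve with left state $U$ can be written
\begin{equation*}
  \sigma \mapsto U+\sigma\be_i+\Psi^i(U,\sigma)\be_{3-i},
\end{equation*}
and we denote by $\Lambda^i(U,\sigma)$ the Rankine--Hugoniot speed along it. The functions $\Psi^i$ and $\Lambda^i$ are analytic near $(0,0)$, and
\begin{equation}\label{eq:hug}
  \Psi^i(U,\sigma)=\grandO(|\sigma|^3), \qquad \Lambda^i(U,\sigma)=\lambda^i(U)+\frac{\sigma}{2}\partial_i\lambda^i(U)+\grandO(\sigma^2),
\end{equation}
see~\cite[Chapter~5]{bressan}. For a linearly degenerate field, $\Psi^i=0$ and $\Lambda^i(U,\sigma)=\lambda^i(U)$ does not depend on $U^i$. For a genuinely nonlinear field, $\sigma<0$ corresponds to admissible shocks and $\sigma>0$ to rarefaction waves. We let $\psi^i=\Psi^i$ for $\sigma<0$ and $\psi^i=0$ for $\sigma \geq 0$. Then $U$ and $U+\sigma\be_i+\psi^i(U,\sigma)\be_{3-i}$ are always connected by a single admissible $i$-wave, and
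\begin{equation}\label{eq:psi}
  |\psi^i|+|\nabla_U\psi^i| \leq C|\sigma|^3, \qquad |\partial^2_\sigma\psi^i| \leq C|\sigma|.
\end{equation}

\subsubsection{The semigroup} The following result is due to Bressan and Colombo~\cite{brecol}. We refer to~\cite[Chapters~2, 8 and~9]{bressan} for this formulation.

\begin{theo}\label{theo:sg}
  Under Assumptions~\eqref{ass:A}, \eqref{ass:SH} and~\eqref{ass:L}, there are a constant $\mathcal{L}$, a closed subset $\mathcal{D}$ of $u^*+\Ls^1(\R)^2$ which contains all the elements with small enough total variation, and a semigroup $(\Sg_t)_{t \geq 0}$ on $\mathcal{D}$, whose trajectories are entropy solutions to~\eqref{eq:syst}, with the following properties.
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item\label{it:sg:1} For all $u,v \in \mathcal{D}$ and $s,t \geq 0$, $\|\Sg_tu-\Sg_sv\|_{\Ls^1} \leq \mathcal{L}(\|u-v\|_{\Ls^1}+|t-s|)$.
    \item\label{it:sg:2} If $u \in \mathcal{D}$ is a step function, then for small $t$, $\Sg_tu$ is obtained by piecing together the Lax solutions to the Riemann problems at its jumps.
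    \item\label{it:sg:3} For any Lipschitz continuous map $v:[s,t] \to \mathcal{D}$,
    \begin{equation*}
      \|v(t)-\Sg_{t-s}v(s)\|_{\Ls^1} \leq \mathcal{L}\int_s^t \liminf_{h \downarrow 0}\frac{\|v(r+h)-\Sg_hv(r)\|_{\Ls^1}}{h}\dd r.
    \end{equation*}
  \end{enumerate}
\end{theo}

\subsection{Main results}

As in~\cite{jr2}, the cost of an algorithm is the number of its elementary operations: arithmetic operations and comparisons on real numbers, and accesses to memory. The algorithm may read point values of $u_0$, which is taken right continuous, and Taylor coefficients of $f$ at $u^*$. For large $n$, we set
\begin{equation*}
  \En := \exp\left(\frac{\log n \, \log\log\log n}{\log\log n}\right), \qquad \text{so that $\En=n^{o(1)}$.}
\end{equation*}

\begin{theo}\label{theo:main}
  Under Assumptions~\eqref{ass:A}, \eqref{ass:SH} and~\eqref{ass:L}, there exists $\delta>0$ such that, for all $T>0$, there are a constant $C_T$ and a deterministic algorithm with the following property. Let $u_0$ be equal to $u^*$ outside $[0,1)$, with total variation at most $\delta$. For all $n \geq C_T$, the algorithm reads the values $u_0(j/n)$, $0 \leq j<n$, and returns a step function $\hat{u}_n$ with at most $C_Tn$ jumps such that
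  \begin{equation*}
    \|\hat{u}_n-\Sg_Tu_0\|_{\Ls^1(\R)} \leq \frac{C_T}{n},
  \end{equation*}
  after at most $n\,\En^{C_T}=n^{1+o(1)}$ operations.
\end{theo}

The exponent $1$ cannot be lowered. The elementary proof of this fact is given in Appendix~\ref{app:low}.

\begin{prop}\label{prop:low}
  For any $\delta>0$ small enough, there is $c>0$ such that a deterministic algorithm which returns $\Sg_Tu_0$ with an $\Ls^1$ error at most $\eps$, for all $u_0$ as in Theorem~\ref{theo:main}, must read at least $c/\eps-1$ values of $u_0$ in the worst case.
\end{prop}

\begin{rk}\label{rk:diag}
  Theorem~\ref{theo:main} also holds for a nonconservative diagonal system $\partial_tU^i+\lambda^i(U)\partial_xU^i=0$, $i=1,2$, with analytic fields satisfying~\eqref{ass:SH} and~\eqref{ass:L}, when $\Sg$ is the vanishing viscosity semigroup of Bianchini and Bressan~\cite{bianbres}. This semigroup is Lipschitz continuous and has a finite speed of propagation, and a jump in a single coordinate evolves according to a scalar conservation law. The proof then applies unchanged, with $\Psi^i=0$ and $\Lambda^i(U,\sigma)=\int_0^1\lambda^i(U+r\sigma\be_i)\dd r$, which is the velocity of a cluster in the multitype sticky particle dynamics.
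\end{rk}

Theorem~\ref{theo:main} is an asymptotic statement in exact arithmetic, and we make no claim about the practical efficiency of the algorithm. In contrast with~\cite{jr2}, it requires a small total variation and Assumption~\eqref{ass:L}. The restriction to two equations is essential to our method, because with three types of particles the order of the crossings is no longer fixed in advance.

\subsection{Earlier work}

For scalar equations, fast methods based on convex hulls or on front tracking are classical~\cite{bregre,lucier}. For systems, the Glimm scheme with a deterministic sampling sequence has an error $o(\sqrt{\Delta x}|\log\Delta x|)$ by the theorem of Bressan and Marson~\cite{bremar}, which amounts to a cost of about $\eps^{-4}$. Front tracking~\cite{diperna,bressan92,risebro} is first-order accurate with respect to its discretisation parameter~\cite{bressan}, but it resolves the crossings one at a time. We refer to Bressan's survey~\cite{survey} for the other approximation methods. We know of no earlier algorithm with a proved cost $o(\eps^{-2})$ for general systems of two equations with data of bounded variation. On the other hand, following a suggestion of Lax~\cite{lax}, the number of bits needed merely to describe the solution has been shown to be of order $1/\eps$, see~\cite{delgol} for scalar equations and~\cite{agn} for systems. Theorem~\ref{theo:main} shows that computing the solution takes hardly more steps than writing it down.

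Several of our tools come from elsewhere. The particle system is a front tracking scheme. Letting fronts cross with unchanged strengths is a feature of the dynamics of~\cite{jr1}, and of the simplified Riemann solver of~\cite{bressan92,baijen}; the cubic smallness of the resulting error in Riemann coordinates is also used in~\cite{brecol}. Replacing a group of particles with a truncated expansion is the principle of the fast multipole method~\cite{grerok}. The expansions that we use are iterated sums, that is to say quasisymmetric functions~\cite{gessel}. They obey Chen's concatenation rule~\cite{chen}, and their characterisation by an invariance under the insertion of trivial letters appears in~\cite{det}. A link between iterated integrals and Goursat problems is exploited, for another purpose, in~\cite{salvi}. Finally, the scheduling of collision tests is in the spirit of kinetic data structures~\cite{bgh}.

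\section{The corrected sticky particle dynamics}\label{s:cspd}

Throughout the proof we set
\begin{equation*}
  \eps := 1/n, \qquad \kappa := \eps^2, \qquad \eta := \eps^4.
\end{equation*}
The constants $C$ and $c$ depend only on $f$, and $C_T$ depends on $f$ and $T$. The number $\delta$ is taken small in terms of $f$, and $n$ large in terms of $f$ and $T$.

The dynamics that we now define, called the CSPD, never uses the exact position of a moving particle. It only uses \emph{measurements} of positions, which may be wrong by at most $\eta$. The results of Section~\ref{s:rate} hold whatever these errors are.

\subsection{Particles and free motion}

A configuration is a finite list of particles, ordered from left to right. A particle $p$ has a type $i \in \{1,2\}$, a position $x_p$, a \emph{jump}
\begin{equation*}
  J_p=\sigma_p\be_i+d_p\be_{3-i},
\end{equation*}
a \emph{mass} $w_p \geq |\sigma_p|$ and a \emph{clock} $h_p \geq 0$. We call $\sigma_p$ its strength. Its \emph{left state} $U_p$ is the sum of the jumps of the particles which precede it, and its \emph{defect} is
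\begin{equation*}
  D_p := |d_p-\psi^i(U_p,\sigma_p)|.
\end{equation*}
The configuration at time $t$ represents the step function $u_n(t)$ whose Riemann coordinates at $x$ are $\sum_{p : x_p \leq x}J_p$.

Initially, $u_n(0)$ equals $u_0(j/n)$ on $[j/n,(j+1)/n)$. For $0 \leq j \leq n$, its jump $\sigma^1\be_1+\sigma^2\be_2$ at $j/n$ is carried by a particle of type $1$ followed by a particle of type $2$, with jumps $\sigma^i\be_i$, masses $|\sigma^i|$ and null clocks. The initial total mass $W_0$ is at most $C\delta$, and $\|u_n(0)-u_0\|_{\Ls^1} \leq C\eps$.

The \emph{free motion} is given by
\begin{equation*}
  \dot{x}_p=\Lambda^i(U_p,\sigma_p), \qquad \dot{h}_p=w_p.
\end{equation*}
While the total mass is small, particles of type $1$ move to the left and particles of type $2$ to the right, at speeds bounded from below. The words \emph{ahead}, \emph{forward} and \emph{rear} refer to this direction. When two particles of different types meet, they exchange their places in the list and keep their jumps, masses and clocks. We call this a \emph{crossing}.

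A \emph{pair} consists of two consecutive particles of the same type, and its \emph{gap} is the distance between them. We shall prove that gaps never fall below $\kappa$.

\subsection{Events}

The free motion is interrupted by events, each of which concerns a particle $p$. An event begins with the choice of a \emph{window}. This is an interval which contains $[x_p-12\kappa,x_p+12\kappa]$, has length at most $30\kappa$, and whose endpoints are at distance at least $\kappa/20$ from every particle. Since gaps are at least $\kappa$, such an interval can be found from measurements, and it contains a bounded number of particles. Each of these particles is \emph{reset}: it is put at its measured position, shifted forward by $\eta$. It thus moves forward by at most $2\eta$, and its position is then known exactly. Whenever a particle is moved forward past a particle of the other type, or onto it, this counts as a crossing.

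One of the following three modifications is then performed.

\emph{Merging} of $p$ with the next particle of its type ahead. The particle $p$ is moved forward onto the other one. They are replaced with a single particle, whose jump, mass and clock are the sums of theirs.

\emph{Correction} of $p$, of type $i$. Let $\rho := d_p-\psi^i(U_p,\sigma_p)$. We replace $d_p$ with $d_p-\rho$, $w_p$ with $|\sigma_p|$ and $h_p$ with $0$, and we create a particle of type $3-i$ with jump $\rho\be_{3-i}$, mass $|\rho|$ and null clock. If some particle of type $3-i$ lies within $5\kappa$ of $p$, the new particle is created at the position of the nearest one and merged with it. Otherwise it is created at $x_p$, on the side where it has already crossed $p$.

\emph{Splitting} of $p$, with $\sigma_p>0$. We first correct $p$, so that $d_p=0$. We then divide it into two equal particles and move one of them forward by $5\kappa$.

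An event preserves the sum of the jumps in its window. It therefore does not affect the particles outside the window.

\subsection{Rules}

A pair with strengths $\sigma,\sigma'$ and masses $w,w'$ is called \emph{expanding} if $\sigma>0$, $\sigma'>0$ and $\sigma+\sigma'>\eps$. For any pair we set
\begin{equation*}
  b := |\sigma+\sigma'|+(w+w')^2.
\end{equation*}
A pair ceases to exist when one of its particles is merged, corrected or split, or when a particle is created between them. Resetting does not count as such a change. Events are triggered by the following rules, in which $c_0$ is a small constant depending on $f$. The last two rules apply only to genuinely nonlinear types.

\begin{enumerate}[label=(R\arabic*), ref=R\arabic*]
  \item\label{r1} A particle is corrected as soon as $h_p \geq \eps$ or $w_p>2|\sigma_p|+\eps$.
  \item\label{r2} Each new pair is \emph{inspected}, which means that a measurement $\hat{G}$ of its gap is taken. If $\hat{G} \leq 3\kappa$ and the pair is not expanding, it is merged. Otherwise it is inspected again after a time $c_0\hat{G}/b$.
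  \item\label{r3} A particle with $\sigma_p>2\eps$ is \emph{examined} when it is formed or modified, and then at intervals $\kappa/\sigma_p$. If no particle of its type is measured to lie less than $10\kappa$ ahead, it is split. Otherwise, it is merged with the next particle ahead if the latter has a nonpositive strength, and nothing is done if not.
\end{enumerate}
When several rules apply at the same time, they are applied one after the other.

\section{Rate of convergence of the CSPD}\label{s:rate}

Let $W$ denote the sum of $W_0$ and of the masses of all the particles created by corrections so far. It bounds the total mass.

\begin{theo}\label{theo:rate}
  The CSPD is well defined on $[0,T]$, with $W \leq 2W_0$ and all gaps at least $\kappa$. It undergoes at most $C_Tn$ events and $C_Tn\log n$ inspections and examinations, and
  \begin{equation*}
    \|u_n(T)-\Sg_Tu_0\|_{\Ls^1(\R)} \leq \frac{C_T}{n}.
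  \end{equation*}
\end{theo}

We prove four lemmas on an arbitrary initial part of the evolution during which $W \leq 2W_0$ and gaps are at least $\kappa$. They show that neither condition can fail, and that only finitely many steps occur before time $T$.

It is convenient to give the mass an identity. Each particle carries a set of \emph{mass elements} of measure $w_p$. Mergings take unions of these sets, splittings halve them, and a correction discards some elements and creates new ones of the other type. The elements which have ever existed have total measure $W$, and each of them only moves forward.

\begin{lem}\label{lem:count}
  The number $N$ of events is at most $C_Tn$, and the sum of $\sigma_p^2$ over all splittings is at most $CW^2$.
\end{lem}
\begin{proof}
  The sum of the clocks grows at a rate at most $W$ and is preserved by mergings. Hence at most $TW/\eps$ corrections are due to the first condition in~\eqref{r1}. A correction due to the second condition discards a mass larger than $\eps$, so there are at most $W/\eps$ of them.

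  For $k=1,2$, let $\Phi_k$ be the sum of $(\sigma_p-\eps)_+^k$ over the particles of genuinely nonlinear type. A merging ordered by~\eqref{r2} or~\eqref{r3} does not increase $\Phi_k$, since either one of the two strengths is nonpositive or their sum is at most $\eps$. A correction increases $\Phi_1$ by at most $|\rho|$, and $\Phi_2$ by at most $2W|\rho|$. Halving a strength $\sigma>2\eps$ decreases $\Phi_1$ by $\eps$, and $\Phi_2$ by $\sigma^2/2-\eps^2 \geq \sigma^2/4$. This bounds the number of splittings by $W/\eps$, and gives the second assertion.

  Finally, there are no more mergings than particles initially present or produced by corrections and splittings.
\end{proof}

\begin{lem}\label{lem:defect}
  We have $|d_p| \leq Cw_p^3$ and $|J_p| \leq 2w_p$ for all particles. Moreover,
  \begin{equation*}
    W \leq W_0+CW_0^3, \qquad \int \sum_p D_p \,\dd t \leq C\eps,
  \end{equation*}
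  and the first bound still holds after one more correction.
\end{lem}
\begin{proof}
  The bound on $d_p$ holds after a correction by~\eqref{eq:psi}, and it is preserved by mergings. The bound on $J_p$ follows.

  Defects increase only in the following four situations. To each of them we attach an amount $I$.
  \begin{enumerate}[label=(\alph*)]
    \item A particle of mass $w$ is initially present, or is created by a correction. Its defect is at most $Cw^3$, and $I := w^2$.
    \item Two particles of masses $w$ and $w'$ cross. By~\eqref{eq:psi}, their defects increase by at most $Cw^3w'$ and $Cw'^3w$, and $I := ww'$.
    \item A correction transfers the jump $\rho\be_{3-i}$ across a particle of mass $w$, possibly the corrected one. The defect of this particle increases by at most $Cw^3|\rho|$, and $I := w|\rho|$.
    \item Two particles at the same position are merged. If $J$ is the jump of the left one, then by~\eqref{eq:psi},
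    \begin{equation*}
      |\psi^i(U,\sigma+\sigma')-\psi^i(U,\sigma)-\psi^i(U+J,\sigma')| \leq C(w+w')ww'.
    \end{equation*}
    This bounds the excess of the new defect over the sum of the old ones, and $I := ww'$.
  \end{enumerate}
  In every case, the increment is at most $CwI$, where $w$ is the mass of the particle which receives it.

  We claim that $\sum I \leq CW^2$. This is clear for~(a) and~(c). It holds for~(b) because two mass elements of different types cross at most once. For~(d), note that $\sum_p w_p^2$ lies in $[0,W^2]$ and increases by $2I$ at each merging. It decreases by at most $2W^2$ in all through corrections, and by at most $CW^2$ through splittings by Lemma~\ref{lem:count}. The claim follows.

  A correction removes the defect of the particle and creates a mass equal to this defect. The mass created is therefore at most the sum of the previous increments, which is at most $CW^3$. This gives the bound on $W$. Besides, the mass of a particle does not decrease until it is corrected, even if it takes part in mergings. By~\eqref{r1}, an increment received by a particle of mass $w$ is thus removed within a time $\eps/w$. Hence $\int\sum_pD_p\,\dd t \leq C\eps\sum I \leq C\eps$.
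\end{proof}

We now study gaps. Consider a pair of type $i$ with gap $G$, and let $U$, $J$ and $\sigma$ be the left state, the jump and the strength of its left particle. Let $m$ be the mass of the particles of the other type which lie between its two particles. During the free motion,
\begin{equation*}
  \dot{G}=\gamma+\grandO(m), \qquad \gamma := \Lambda^i(U+J,\sigma')-\Lambda^i(U,\sigma).
\end{equation*}
For a linearly degenerate type, $d_p=0$ at all times, so that $\gamma=0$. For a genuinely nonlinear type, \eqref{eq:hug} and Lemma~\ref{lem:defect} give
\begin{equation}\label{eq:gamma}
  \gamma=\frac{1}{2}\partial_i\lambda^i(U)(\sigma+\sigma')+\grandO\left((w+w')^2\right).
\end{equation}
In particular $|\gamma| \leq Cb$. There is also a constant $K$ such that, if
\begin{equation}\label{eq:clear}
  |\sigma+\sigma'| \geq K(w+w')^2,
\end{equation}
then $\gamma$ has the sign of $\sigma+\sigma'$ and $|\gamma| \geq cb$. By~\eqref{r1}, we have $w_p \leq 2|\sigma_p|+\eps$ during the free motion. Since $W$ is small, expanding pairs then satisfy~\eqref{eq:clear}.

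A mass element of the other type and the rear particle of the pair move in opposite directions, at speeds bounded from below. The element thus stays inside the gap for a time at most $C\sup G$, so that $\int m\,\dd t \leq CW\sup G$. Resetting changes the gap by at most $2N\eta \leq \kappa/100$ in all. Hence, as long as the pair exists,
\begin{equation}\label{eq:gap}
  \left|G(t)-G(s)-\int_s^t\gamma\,\dd r\right| \leq CW\sup_{[s,t]}G+\frac{\kappa}{100}.
\end{equation}

\begin{lem}\label{lem:gap}
  All gaps are at least $3\kappa/2$.
\end{lem}
\begin{proof}
  Consider first a pair of genuinely nonlinear type which is not expanding. If it survives an inspection, then $\hat{G}>3\kappa$. For $c_0$ and $W$ small, \eqref{eq:gap} shows that $G$ varies by at most $\hat{G}/4$ until the next inspection. So $G \geq 2\kappa$ for such a pair during the free motion.

  Now take any gap and follow it backwards in time through the events which modify its two ends. Since a merged particle is placed at the position of its leading constituent, these events can only lengthen the gap, apart from resetting, and the rear end only moves forward. We reach either the initial time or the appearance of the gap in a correction or a splitting, and at that moment its length is at least $4\kappa$. Along this history, \eqref{eq:gap} remains valid as a lower bound on $G(t)-G(s)$. On a time interval where $G<2\kappa$, the pair is expanding or of linearly degenerate type during the free motion, so that $\gamma \geq 0$. Therefore $G \geq 2\kappa-CW\kappa-\kappa/100 \geq 3\kappa/2$.
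\end{proof}

\begin{lem}\label{lem:insp}
  There are at most $C_Tn$ examinations and $C_Tn\log n$ inspections.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:count}, at most $C_Tn$ pairs ever exist. We first note that if a pair satisfies~\eqref{eq:clear}, and if $G(s) \leq g$ and $G(t) \leq g$, then
  \begin{equation}\label{eq:sojourn}
    t-s \leq Cg/b.
  \end{equation}
  Indeed, $\gamma$ has a constant sign. Applying~\eqref{eq:gap} between a time at which $G$ is largest and $t$ if $\gamma>0$, or $s$ if $\gamma<0$, we get $\sup_{[s,t]}G \leq 2g$. Then~\eqref{eq:gap} on $[s,t]$ gives~\eqref{eq:sojourn}.

  An examination which triggers no event concerns the rear particle of an expanding pair with $G \leq 11\kappa$ and $b \geq \sigma_p$. By~\eqref{eq:sojourn}, this happens a bounded number of times for each pair. The bound on examinations follows.

  For a pair satisfying~\eqref{eq:clear}, the inspections at which $g/2 \leq G \leq g$ are separated by times at least $cg/b$. By~\eqref{eq:sojourn} their number is bounded. Since $\kappa \leq G \leq C_T$, the pair is inspected at most $C_T\log n$ times.

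  Consider finally a pair for which~\eqref{eq:clear} fails, and let $\bar{\sigma} := \max(\sigma,\sigma',0)$. We have
  \begin{equation*}
    |\sigma|+|\sigma'| \leq |\sigma+\sigma'|+2\bar{\sigma} \leq CW(|\sigma|+|\sigma'|+\eps)+2\bar{\sigma},
  \end{equation*}
  whence $w+w' \leq C(\bar{\sigma}+\eps)$ and $b \leq C(\bar{\sigma}+\eps)^2$. If $\bar{\sigma} \leq 2\eps$, inspections are separated by times at least $c\kappa/\eps^2=c$, and there are at most $C_T$ of them. If $\bar{\sigma}>2\eps$, they are separated by times at least $c\kappa/\bar{\sigma}^2 \geq \kappa/\bar{\sigma}$. There is then at most one of them between two consecutive examinations of the particle of strength $\bar{\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rate}]
  It only remains to estimate the error. The function $u_n(t)$ has a small total variation and equals $u^*$ outside a bounded set, so it belongs to $\mathcal{D}$. At almost every time, the particles have distinct positions. The right state of a particle $p$ is at distance $D_p$ from a state which is connected to $U_p$ by a single admissible wave. If this wave is a shock or a contact discontinuity, the particle has exactly its speed. If it is a rarefaction wave, all its speeds differ from that of the particle by at most $C\sigma_p$. By Theorem~\ref{theo:sg}~\eqref{it:sg:2} and the Lipschitz dependence of the Lax solution on the right state,
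  \begin{equation*}
    \liminf_{h \downarrow 0}\frac{\|u_n(t+h)-\Sg_hu_n(t)\|_{\Ls^1}}{h} \leq C\sum_pD_p+C\sum_p{}'\,(\sigma_p)_+^2,
  \end{equation*}
  where the last sum is restricted to genuinely nonlinear types.

  By Lemma~\ref{lem:defect}, the time integral of the first sum is at most $C\eps$. In the second sum, the particles with $\sigma_p \leq 2\eps$ contribute at most $2\eps WT$. The others contribute at most $\sigma_p^2 \cdot \kappa/\sigma_p \leq \kappa$ per examination, hence at most $C_T\eps$ by Lemma~\ref{lem:insp}. Finally, an event modifies $u_n$ only in its window, thus by at most $C\kappa$ in $\Ls^1$, and $N\kappa \leq C_T\eps$. We conclude by applying Theorem~\ref{theo:sg}~\eqref{it:sg:3} between consecutive events, and Theorem~\ref{theo:sg}~\eqref{it:sg:1} at events and at time $0$.
\end{proof}

\section{Crossing of two blocks of particles}\label{s:cross}

\subsection{The crossing rule}

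Between two crossings, a particle $p$ moves on a line $x=\xi_p+\Lambda^i(U_p,\sigma_p)t$. We call $\xi_p$ its \emph{intercept}. At time $0$, and at each event in whose window it lies, the particle is given a known position and therefore a known intercept, bounded by $C_T$. For the purposes of this section and the next, it is then regarded as a new particle.

Let $q$, of type $2$ and with left state $U$, be immediately followed by $p$, of type $1$. Their lines meet at the time
\begin{equation*}
  \tau=\frac{\xi_p-\xi_q}{\Lambda^2(U,\sigma_q)-\Lambda^1(U+J_q,\sigma_p)}.
\end{equation*}
At this time the velocity of $p$ becomes $\Lambda^1(U,\sigma_p)$, that of $q$ becomes $\Lambda^2(U+J_p,\sigma_q)$, and the positions are continuous. The new intercepts are therefore given by the case $y=z=1$ of
\begin{equation}\label{eq:rule}
  \begin{aligned}
    \xi'_p &= \xi_p+y\,J_q \cdot A(zU,zJ_p,zJ_q)\,(\xi_p-\xi_q),\\
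    \xi'_q &= \xi_q+y\,J_p \cdot B(zU,zJ_p,zJ_q)\,(\xi_p-\xi_q),
  \end{aligned}
\end{equation}
where
\begin{equation*}
  A := \frac{\int_0^1\nabla_U\Lambda^1(U+rJ_q,\sigma_p)\dd r}{\Lambda^2(U,\sigma_q)-\Lambda^1(U+J_q,\sigma_p)}, \qquad B := -\frac{\int_0^1\nabla_U\Lambda^2(U+rJ_p,\sigma_q)\dd r}{\Lambda^2(U,\sigma_q)-\Lambda^1(U+J_q,\sigma_p)}.
\end{equation*}
These functions of $(U,J_p,J_q)$ are holomorphic and bounded near the origin of $\mathbb{C}^6$.

We call \emph{swap} the algebraic operation which exchanges $q$ and $p$ in a list and applies~\eqref{eq:rule}, whether or not it corresponds to an actual crossing. \emph{The result of a sequence of swaps depends only on the set of couples which have been swapped.} Indeed, each particle meets those of the other type in their order in the list. Moreover the state $U$ at the swap of $q$ and $p$ is always the sum of the jumps of the particles of type $2$ before $q$ and of type $1$ before $p$.

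The parameters $y$ and $z$ serve to truncate the computation. Let
\begin{equation*}
  L := \left\lceil\frac{20\log n}{\log\log n}\right\rceil, \qquad M := \lceil 20\log n\rceil, \qquad \Ring := \R[y,z]/(y^{L+1},z^{M+1}).
\end{equation*}
Fix an evolution of the CSPD, with its crossings and with the intercepts given to new particles, and apply~\eqref{eq:rule} with general $y$ and $z$ at each crossing. Every intercept becomes a function $\xi(y,z)$, and $\xi(1,1)$ is its true value. Its Taylor series defines an element of $\Ring$. Evaluating at $y=z=1$ the terms of degree at most $L$ in $y$ and at most $M$ in $z$ gives the \emph{truncated value} of the intercept.

\begin{lem}\label{lem:trunc}
  The truncated value of any intercept differs from its true value by at most $n^{-8}$. The same holds for the intercepts obtained by applying further swaps to the list at any given time.
\end{lem}
\begin{proof}
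  For a particle $p$ in the current list, let $\Theta_p$ be the current value of $W$, minus the masses of the particles of type $2$ before $p$, of the particles of type $1$ after $p$, and of $p$ itself. Then $0 \leq \Theta_p \leq 2W_0$. An event whose window does not contain $p$ cannot decrease $\Theta_p$. Just before a swap of $q$ and $p$ we have $\Theta_p=\Theta_q$. The swap increases $\Theta_p$ by $w_q$ and $\Theta_q$ by $w_p$, and leaves the other values unchanged.

  Let $|z| \leq 2$ and $y \in \mathbb{C}$. As $W$ is small, $A$ and $B$ are evaluated in their domain, and~\eqref{eq:rule} gives
  \begin{equation*}
    |\xi'_p| \leq (1+C|y|w_q)\max(|\xi_p|,|\xi_q|),
  \end{equation*}
  together with the symmetric bound for $\xi'_q$. By induction, $|\xi_p(y,z)| \leq C_T\exp(C|y|\Theta_p)$. By Cauchy's inequalities, the coefficient of $y^kz^l$ is at most $C_Te^{CR}R^{-k}2^{-l}$ for any $R>0$. We take $R=2$ for the terms with $l>M$, and $R=L$ for those with $k>L$. The discarded terms then add up to at most $C_T(2^{-M}+e^{CL}L^{-L})$, which is less than $n^{-8}$ for large $n$.
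\end{proof}

From now on, intercepts are elements of $\Ring$, and all computations with them are exact.

\subsection{Summaries}

A \emph{block} is a sequence of adjacent particles of the same type. To the $k$-th particle of a block $P$ we attach its intercept $\xi_k$ and the vectors
\begin{equation*}
  \mu_k := yJ_k \in \Ring^2, \qquad \phi_k := z\,(J_1+\cdots+J_{k-1},\,J_k) \in \Ring^4.
\end{equation*}
The \emph{summary} $\Sigma(P)$ consists of the total jump $J(P)$ and of the sums
\begin{equation}\label{eq:sums}
  \sum_{k_1<\cdots<k_r}\ \prod_{j=1}^r\mu_{k_j}^{\alpha_j}\phi_{k_j}^{\beta_j}, \qquad \sum_{k_1<\cdots<k_r}\xi_{k_l}\prod_{j=1}^r\mu_{k_j}^{\alpha_j}\phi_{k_j}^{\beta_j},
\end{equation}
for all $1 \leq l \leq r$ and all multi-indices such that $|\alpha_j| \geq 1$, $\sum_j|\alpha_j| \leq L$ and $\sum_j|\beta_j| \leq M$. These conditions force $r \leq L$. The number of sums is therefore at most
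\begin{equation}\label{eq:size}
  C^L\binom{M+4L}{4L} \leq \exp\left(CL\log\frac{M}{L}\right) \leq \En^C,
\end{equation}
whatever the length of the block.

\begin{prop}\label{prop:sum}
  After a preprocessing of cost $\En^C$, each of the following computations can be done in $\En^C$ operations.
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item\label{it:sum:1} Given $\Sigma(P)$ and $\Sigma(P')$ for two blocks of the same type, compute $\Sigma(PP')$.
    \item\label{it:sum:2} Let a block $Q$ of type $2$, with left state $U$, be followed by a block $P$ of type $1$, and let them be swapped entirely. Given $U$, $\Sigma(Q)$ and $\Sigma(P)$, compute the new summaries of $P$ and $Q$.
    \item\label{it:sum:3} In the same situation, if one of the blocks is a single particle, compute its new intercept from $U$, its jump, its old intercept and the summary of the other block.
  \end{enumerate}
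\end{prop}
\begin{proof}
  In $PP'$, the vectors $\phi_k$ of $P'$ are shifted by $z(J(P),0)$. By the binomial formula, the shifted sums of $P'$ are linear combinations of the original ones. Splitting the range $k_1<\cdots<k_r$ according to the number of indices which fall in $P$ then gives~\eqref{it:sum:1}.

  For~\eqref{it:sum:2}, observe that the left state at the swap of $q \in Q$ and $p \in P$ is $U$, plus the jumps before $q$ in $Q$, plus the jumps before $p$ in $P$. The rule~\eqref{eq:rule} can thus be written in terms of $zU$ and of the variables $(\mu,\phi,\xi)$ of $p$ and $q$ only. Let us regard all these variables as independent indeterminates. Each new sum~\eqref{eq:sums} is then a formal power series $F$ in these indeterminates, of degree at most one in the $\xi$ variables, and it is defined for blocks of all lengths.

  A particle with $\mu=0$ changes no other intercept and contributes to no sum. Setting $\mu=0$ for one particle therefore turns $F$ into the series associated with the blocks from which this particle has been deleted. This has two consequences. First, a monomial of $F$ which contains a variable of some particle also contains one of its $\mu$ variables. Second, the coefficient of this monomial is the same as for the blocks reduced to the particles that it involves. This coefficient thus depends on the successive exponents in $P$ and in $Q$, but not on the ranks of the particles.

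  We group the monomials which have the same successive exponents. This expresses $F$ as a linear combination, with coefficients independent of the blocks, of products of three factors: a monomial in $zU$, a sum~\eqref{eq:sums} of $P$ or the constant $1$, and a sum~\eqref{eq:sums} of $Q$ or the constant $1$. Terms of degree larger than $L$ in $\mu$, or larger than $M$ in $(zU,\phi)$, vanish in $\Ring$. At most $\En^C$ terms remain.

  The coefficients are tabulated once, by applying~\eqref{eq:rule} symbolically to blocks with at most $L+1$ particles in all, and discarding the terms of higher degree. The polynomials involved have $\grandO(L)$ variables, and at most $\En^C$ monomials by the same count as in~\eqref{eq:size}. This proves~\eqref{it:sum:2}. The proof of~\eqref{it:sum:3} is identical, with the deletion argument applied to the other block only.
\end{proof}

\section{Implementation and cost of the CSPD}\label{s:cost}

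The algorithm processes the inspections, examinations and events in chronological order, with a priority queue. It does not keep the list of particles up to date. It stores instead an outdated list, which satisfies the following property.

\begin{enumerate}[label=(S), ref=S]
  \item\label{inv} The true list at the current time, with its intercepts in $\Ring$, is obtained from the stored list by a sequence of swaps.
\end{enumerate}
We call these swaps \emph{pending}. The free motion preserves~\eqref{inv} at no cost, since it only adds pending swaps. These are performed when a measurement requires it.

\subsection{Storage of the list}

Each maximal block of the stored list is kept in the leaves of a balanced binary tree. Such trees can be cut and joined by visiting $\grandO(\log n)$ nodes~\cite[Chapter~4]{tarjan}. The blocks are themselves the leaves of a balanced tree which records total jumps and gives access to left states. We also keep the particles of each type in a search tree, in their spatial order.

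\begin{lem}\label{lem:tree}
  In $\En^C$ operations, one can cut a block, join two adjacent blocks of the same type, swap a block of type $2$ with the following block of type $1$, or read the intercept of a particle.
\end{lem}
\begin{proof}
  We describe trees of type $1$, the other case being symmetric. A node holds the summary of the block $P$ formed by its leaves. It may also hold a \emph{tag} $(U,\Sigma(Q))$. The tag means that $P$ has been swapped with a block $Q$ whose left state was $U$ and whose summary was $\Sigma(Q)$, and that the descendants of the node do not yet take this into account. To swap two blocks, we update the summaries of the two roots by Proposition~\ref{prop:sum}~\eqref{it:sum:2}, and tag each root with the old summary of the other.

  Suppose that a node with a tag $(U_1,\Sigma(Q_1))$ receives a second tag $(U_2,\Sigma(Q_2))$. The left state of $P$ is not altered by the swaps and events in which $P$ takes no part, so that $U_1=U_2+J(Q_2)$. The two tags are therefore equivalent to the single tag $(U_2,\Sigma(Q_2Q_1))$, which is computed by Proposition~\ref{prop:sum}~\eqref{it:sum:1}.

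  A tag $(U,\Sigma(Q))$ is passed to the children $P'$ and $P''$ of a node as follows. We apply it to $P'$, which updates $\Sigma(P')$ and yields the summary $\Sigma'$ of $Q$ after its swap with $P'$. We then apply the tag $(U+J(P'),\Sigma')$ to $P''$. At a leaf, the intercept is updated by Proposition~\ref{prop:sum}~\eqref{it:sum:3}.

  When cutting, joining or reading, we pass down the tags of the nodes that we visit, and recompute the summaries of the modified nodes by Proposition~\ref{prop:sum}~\eqref{it:sum:1}. The factor $\log n$ is absorbed in $\En^C$.
\end{proof}

\subsection{Measurements}

To decide whether two particles have already crossed, we swap them tentatively and look at the time at which their lines meet. The next lemma shows that this test is reliable, although the swaps ignore all future events.

\begin{lem}\label{lem:future}
  Let $q$, of type $2$, precede $p$, of type $1$, in the true list at time $t$. Perform, with $y=z=1$, the swaps which are needed to bring them together. Then their lines meet at a time $\tau \geq t$.
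\end{lem}
\begin{proof}
  The swaps commute with translations in time. We may thus take $t=0$, so that intercepts are positions. Only the particles from $q$ to $p$ are involved, and their intercepts lie in an interval of length $g := x_p-x_q$. As long as no intercept has changed by more than $g/4$, any two of them differ by at most $3g/2$. By~\eqref{eq:rule}, the total change of each intercept is then at most $CWg \leq g/4$. By induction this bound holds throughout. At the end we have $\xi_p-\xi_q \geq g/2 \geq 0$, whence $\tau \geq 0$.
\end{proof}

Let $\theta := n^{-6}$. To measure the position of a particle $p$ of type $1$ at time $t$, we cut its block just after $p$. Let $P$ be the part which ends with $p$, and let $Q$ be the block on its left. For $q \in Q$, the \emph{test} of $q$ is the following. We swap $P$ with the final segment of $Q$ which starts at $q$, compute from the truncated values the time at which the new lines of $p$ and $q$ meet, and undo these modifications. The test succeeds if the computed time is at most $t-2\theta$. The procedure is then as follows.
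\begin{itemize}
  \item If there is no block $Q$, we stop.
  \item If the test of the first particle of $Q$ succeeds, we swap $Q$ and $P$, join $P$ to the block on its left, and start again.
  \item Otherwise, we find by bisection a particle $q \in Q$ whose test fails, while the test of the next particle of $Q$, if there is one, succeeds. We swap $P$ with the part of $Q$ after $q$, and stop.
\end{itemize}
In the end we join adjacent blocks of the same type, and return the position at time $t$ on the stored line of $p$, computed with the truncated intercept. Particles of type $2$ are treated symmetrically.

\begin{lem}\label{lem:meas}
  This procedure preserves~\eqref{inv}. After it, the pending swaps of $p$ correspond to crossings later than $t-3\theta$, and the returned position is within $\eta$ of $x_p(t)$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:trunc}, the time computed in a test is within $\theta$ of its exact value $\tau$. If $p$ and $q$ have already crossed, then $\tau$ is the time of this crossing. If they have not, then $\tau \geq t$ by Lemma~\ref{lem:future}.

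  A successful test thus shows that $p$ is on the left of $q$ in the true list. Every particle of type $1$ up to $p$ is then on the left of every particle of type $2$ from $q$ on. So all the swaps of the test were pending, and~\eqref{inv} is preserved when they are performed.

  When the procedure stops, the next particle with which $p$ could be swapped, if there is one, has failed its test. Hence $\tau>t-3\theta$ for this particle, and the other pending crossings of $p$ come later still. The stored line of $p$ is therefore its true line at some time in $[t-3\theta,t]$, and the error is at most $C\theta \leq \eta$.
\end{proof}

\subsection{Events}

To carry out an event at time $t$, we first locate the particles near the one concerned, by bisection among the particles of each type. This takes $\grandO(\log n)$ measurements. We choose the window and measure all the particles in it.

A particle inside the window and a particle outside it are at distance at least $\kappa/10$. If they have crossed, they did so before $t-c\kappa<t-3\theta$. By Lemma~\ref{lem:meas}, their order in the stored list is therefore the true one. It follows that the particles of the window are adjacent in the stored list, and that the left state of the first one is the true one. It also follows that every pending swap takes place inside the window, or entirely on its left, or entirely on its right.

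We cut out the particles of the window, and insert those which result from the event, in their true order and with their new intercepts. The sum of the jumps in the window is unchanged, so the pending swaps outside it are not affected. Thus~\eqref{inv} is preserved.

\subsection{Total cost}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  By Lemma~\ref{lem:meas}, the algorithm simulates the CSPD with admissible measurements. At time $T$, it measures all the particles and returns the corresponding step function $\hat{u}_n$, which is within $C\eta$ of $u_n(T)$ in $\Ls^1$. The bounds on the error and on the number of jumps follow from Theorem~\ref{theo:rate}. By the same theorem, the algorithm takes at most $C_Tn\log n$ measurements.

  One measurement may go through the loop of the procedure many times. However, each passage other than the first and the last turns a succession of blocks $P'QPQ'$ into $(P'P)(QQ')$, and so reduces the number of maximal blocks by two. This number is at most $2n+2$ initially, and a measurement or an event increases it by a bounded amount. The total number of passages is therefore at most $C_Tn\log n$. The bisections add $\grandO(\log n)$ tests per measurement. By Lemma~\ref{lem:tree}, the whole computation takes at most $C_Tn\log^2n\,\En^C \leq n\,\En^{C_T}$ operations.

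  It remains to account for the evaluations of $\Lambda^i$, of $\Psi^i$, and of the Riemann coordinates and their inverse. We replace these analytic functions, from the start, with their Taylor polynomials of degree $C\log n$, and define $A$ and $B$ accordingly. The coefficients of these polynomials, and the Taylor coefficients of $A$ and $B$, are obtained from those of $f$ by operations on truncated power series in a fixed number of variables, at a cost polynomial in $\log n$. The polynomials satisfy~\eqref{eq:hug}, \eqref{eq:psi} and the holomorphic bounds of Section~\ref{s:cross} uniformly in $n$, and they retain the form stated for linearly degenerate fields. All the estimates above thus apply to them. The replacement changes the velocities and the coordinates by at most $\eps$, and $\psi^i$ by at most $\eps|\sigma|$. This adds at most $C_T\eps$ to the error.
\end{proof}

\appendix

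\section{Proof of Proposition~\ref{prop:low}}\label{app:low}

Suppose that the algorithm reads $k$ values of the constant datum $u^*$. There is an interval $I=[a,b) \subset [0,1)$, of length at least $1/(2k+2)$, which contains none of the points read. Let $u_0$ be equal to $u^*+(\delta/2)\be_1$ on $I$, and to $u^*$ elsewhere. The algorithm returns the same function for $u^*$ and for $u_0$, so that $\|\Sg_Tu_0-u^*\|_{\Ls^1} \leq 2\eps$. On the other hand, since the system is conservative,
\begin{equation*}
  \|\Sg_Tu_0-u^*\|_{\Ls^1} \geq \left|\int_{\R}(u_0-u^*)\dd x\right| \geq \frac{\delta}{4(k+1)}.
\end{equation*}
Therefore $k \geq \delta/(8\eps)-1$. \qed

\end{document}
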